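# Metric Geometry of the Finite Subset Retraction Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(n)$ be the space of nonempty subsets of a metric space $X$ with at most $n$ points, equipped with the Hausdorff distance. The space $X$ has the finite subset retraction (FSR) property if $X(n)$ retracts onto $X(n-1)$ by a Lipschitz map for every $n\ge2$. Kovalev asked in 2015 for a characterization of these spaces. We give one for complete doubling spaces, and so for all closed subsets of Euclidean spaces. For such spaces the property is equivalent to two intrinsic conditions on finite chains and grids, and it is already decided by $n\le4$. If $X$ is connected, it holds exactly when $X$ is biLipschitz equivalent to a concave metric transform of an absolute Lipschitz retract. Without the doubling assumption no finite number of retractions decides the property, even for complete geodesic spaces.

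## 0. Introduction

### 0.1. Basic setup

Let $(X,d)$ be a metric space. We write $FS(X)$ for the space of its nonempty finite subsets with the Hausdorff distance $d_H$. The $n$th *finite subset space* is
$$X(n):=\{A\in FS(X):|A|\le n\},$$
and we identify $X(1)$ with $X$. Following Akofor [1], we say that $X$ has the *FSR property* if there is a Lipschitz retraction $X(n)\to X(n-1)$ for every $n\ge2$. In [10] this is called the Lipschitz clustering property.

A space is an *absolute Lipschitz retract* (ALR) if it is a Lipschitz retract of every metric space containing it. It is *doubling* if every ball is covered by a bounded number of balls of half the radius. Closed bounded subsets of a complete doubling space are compact.

### 0.2. Motivation and related work

The following question is Problem 4.1 of [8], and it underlies Chapter 5 of [1].

**Research question.** Which metric spaces have the FSR property?

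Many sufficient conditions are known. The property holds for Hilbert spaces [9], Hadamard spaces [3], finite-dimensional normed spaces and the von Koch curve [1], and uniformly disconnected spaces [10]. Kovalev recently proved it for all normed spaces and all ALRs [11, 12]. This completed the program of [1], where the FSR property served as a test for whether $X(n)$ inherits the ALR property.

Two kinds of obstruction are also known. The circle fails for topological reasons [1, 2]. A segment joined to a snowflake arc fails although it is contractible [1, §5.4], and [10] develops this into an obstruction involving short connecting curves. To my knowledge, no condition was known to be both necessary and sufficient on a broad class of spaces.

### 0.3. Objectives and contributions

We show that for doubling spaces these two kinds of obstruction, made uniform across scales, are the only ones.

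**Definition 0.1 (Chain condition).** An *$\varepsilon$-chain with $N$ steps* is a sequence $z_0,\dots,z_N$ with $d(z_{i-1},z_i)\le\varepsilon$. Let $N_\varepsilon(x,y)\in\{0,1,\dots,\infty\}$ be the least number of steps of an $\varepsilon$-chain from $x$ to $y$. The space $X$ satisfies the *chain condition* if there is an integer $H\ge2$ such that, for all $\varepsilon>0$ and all $x,y,a,b\in X$,
$$H\,d(x,y)\le d(a,b)\quad\Longrightarrow\quad N_{H\varepsilon}(x,y)\le N_\varepsilon(a,b).\tag{0.1}$$

**Definition 0.2 (Filling condition).** Two points of the grid $\{0,\dots,N\}^q$ are *neighbors* if their $\ell^\infty$ distance is $1$. The *boundary* of the grid consists of the points with some coordinate in $\{0,N\}$. A map into $X$ has *step* $\varepsilon$ if the images of neighbors are at most $\varepsilon$ apart. The space $X$ satisfies the *filling condition* if for each $q\ge2$ there is $\lambda_q$ with the following property. For all $N$ and $\varepsilon$, every map of step $\varepsilon$ on the boundary extends to a map of step $\lambda_q\varepsilon$ on the grid.

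**Theorem A (Characterization).** *For a complete doubling metric space $X$, the following are equivalent.*

1. *$X$ has the FSR property.*
2. *There are Lipschitz retractions $X(4)\to X(3)$ and $X(3)\to X$.*
3. *$X$ satisfies the chain condition and the filling condition.*
4. *There is a constant $C$ such that, for every $k$, there is a $Ck$-Lipschitz retraction $FS(X)\to X(k)$.*

The number $4$ in statement 2 cannot be lowered (Example 4.2). The order $k$ in statement 4 cannot be improved for $X=\mathbb R^2$, by [2, Theorem 1.1].

**Theorem B (Connected spaces).** *A connected complete doubling space $(X,d)$ has the FSR property if and only if $d$ is biLipschitz equivalent to $\varphi\circ\rho$. Here $\rho$ is a metric making $X$ an ALR, and $\varphi:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, with $\varphi(0)=0$.*

**Corollary C (FSR and ALR).** *The FSR property is equivalent to the ALR property for*

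- *(a) compact connected doubling spaces that contain a nonconstant rectifiable path;*
- *(b) complete quasiconvex spaces of finite Nagata dimension.*

Our characterization does not cover all metric spaces. The last theorem shows that both criteria in Theorem A fail in that generality.

**Theorem D (No finite criterion in general).** *For every prime $p$ there is a complete geodesic space $X$ that admits Lipschitz retractions $X(n)\to X(n-1)$ for $2\le n<p$, but not for $n=p$.*

### 0.4. Descriptive summary

Section 1 derives the two conditions from statement 2 of Theorem A. Section 2 shows that, at a fixed scale, each chain component is a coarse retract of $\ell^\infty$ once distance is measured by counting steps. Section 3 combines the scales and proves Theorem A. Section 4 treats connected spaces and inherited properties. Section 5 proves Theorem D.

### 0.5. Notation and conventions

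Products carry the maximum metric. The *$\varepsilon$-components* of $X$ are the classes of the relation $N_\varepsilon<\infty$. The supremum of their diameters is denoted by $\theta(\varepsilon)\in[0,\infty]$.

If $r$ is an $L$-Lipschitz retraction onto $X(k)$, then comparison with points of $X(k)$ gives
$$d_H(r(A),A)\le(L+1)\operatorname{dist}_H(A,X(k)).\tag{0.2}$$

We use two results from the literature.

**Theorem K (Kovalev [11, Theorem 1.3]).** *If $Y$ is an absolute $\lambda$-Lipschitz retract, then $Y(k)$ is an absolute $(6k-5)\lambda$-Lipschitz retract.*

In particular every ALR has the FSR property. For $E=\ell^\infty(\Gamma)$ there is a $(6k-5)$-Lipschitz retraction $FS(E)\to E(k)$.

**Theorem LS (Lang–Schlichenmaier [13, Corollary 1.8]).** *A complete metric space of finite Nagata dimension that is Lipschitz $q$-connected for every $q\ge0$ is an ALR.*

## 1. Two Necessary Conditions

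This section applies to arbitrary metric spaces. The first argument is a chain form of the four-point argument in [1, §5.4]; see also [10].

**Proposition 1.1 (Transfer of chains).** *If there is a Lipschitz retraction $r:X(4)\to X(3)$, then $X$ satisfies the chain condition.*

*Proof.* Let $r$ be $L$-Lipschitz with $L$ a positive integer. Put $K=L+1$ and $H=12K$. Let $s=d(x,y)>0$, suppose $Hs\le d(a,b)$, and let $a=z_0,\dots,z_N=b$ be an $\varepsilon$-chain.

If $s\le H\varepsilon$, then $N_{H\varepsilon}(x,y)=1\le N$. So assume $\varepsilon<s/H$. After reversing the chain if necessary, $d(a,x)\ge6Ks$. Let $j$ be the first index with $d(a,z_j)>2Ks$. For $i\le j$ put
$$A_i=\{a,z_i,x,y\},\qquad B_i=r(A_i).$$
By (0.2), $d_H(A_i,B_i)\le Ks$. Hence $B_i$ lies in the union of the closed balls
$$U=\overline B(x,(K+1)s),\qquad W=\overline B(a,3Ks+\varepsilon).$$
These balls are at distance at least $(2K-1)s-\varepsilon>L\varepsilon$ from each other. Since $d_H(B_i,B_{i+1})\le L\varepsilon$, every point of $B_i\cap U$ is within $L\varepsilon$ of a point of $B_{i+1}\cap U$.

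We have $B_0\cap U=\{x,y\}$. The set $B_j$ has a point within $Ks$ of $a$ and a point within $Ks$ of $z_j$. These are distinct points of $W$, so $B_j\cap U$ is a singleton. Both $x$ and $y$ are therefore joined to this point by $L\varepsilon$-chains with $j$ steps. Concatenate the two chains and omit every second point. This gives $N_{2L\varepsilon}(x,y)\le j\le N$. ∎

The next lemma is a Lipschitz version of a lemma of Curtis and Nguyen To Nhu [4].

**Lemma 1.2 (Filling a sphere with three points).** *For $q\ge2$ and $Q=[0,1]^q$, there is a Lipschitz map $c:Q\to(\partial Q)(3)$ with $c(u)=\{u\}$ for $u\in\partial Q$.*

*Proof.* We may replace $Q$ by any convex body of the same dimension.

First let $q=2$ and $S^1=\mathbb R/\mathbb Z$. Consider the group of Lipschitz loops in $S^1(3)$ based at $\{0\}$, modulo Lipschitz homotopy. Let $g$ be the class of $t\mapsto\{0,t\}$. For $s,t\in[0,1]$ put
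$$u_s(t)=(1-s)t+s\min(2t,1),\qquad v_s(t)=(1-s)t+s\max(2t-1,0).$$
The homotopy $\{0,u_s,v_s\}$ shows that $g=g^2$, so $g$ is trivial. The homotopy $\{u_s,v_s\}$ shows that the loop $t\mapsto\{t\}$ has class $g^2$, so it is trivial too. This gives the required map $c_2$ on the unit disc.

For $q>2$, use the body $\{(z,w)\in\mathbb R^2\times\mathbb R^{q-2}:|z|+|w|\le1\}$ and put
$$c(z,w)=\Big((1-|w|)\,c_2\big(z/(1-|w|)\big)\Big)\times\{w\},$$
with $c(0,w)=\{(0,w)\}$ when $|w|=1$. The map $(z,t)\mapsto t\,c_2(z/t)$ is Lipschitz on the cone $|z|\le t$, because it is the homogeneous extension of a bounded Lipschitz map. Hence $c$ is Lipschitz. ∎

**Proposition 1.3 (Fillings).** *If there is a Lipschitz retraction $m:X(3)\to X$, then $X$ satisfies the filling condition.*

*Proof.* Let $f$ have step $\varepsilon$ on the boundary of $\{0,\dots,N\}^q$. Two boundary points at $\ell^\infty$ distance $t$ are joined within the boundary by at most $3t$ moves between neighbors. Let $\pi$ round each coordinate to a nearest integer. Then for $u,u'\in\partial[0,N]^q$,
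$$d(f\pi u,f\pi u')\le3\varepsilon(\|u-u'\|_\infty+1).$$
The map $F(u)=m\big(f\pi(N\,c(u/N))\big)$ extends $f$ to the grid. It has step $3\operatorname{Lip}(m)(\operatorname{Lip}(c)+1)\varepsilon$. ∎

## 2. Geometry at a Single Scale

In Sections 2 and 3, $X$ is doubling and satisfies the chain and filling conditions. Constants denoted by $C$ depend only on the doubling constant, on $H$, and on finitely many of the $\lambda_q$.

Fix $\varepsilon>0$ with $\theta(\varepsilon)>H^3\varepsilon$, and put
$$\alpha=H\varepsilon,\qquad \rho=N_\alpha,\qquad \psi(t)=\sup\{d(a,b):\rho(a,b)\le t\}\quad(t=0,1,2,\dots).$$
Then $\rho$ is a metric on each $\alpha$-component. The function $\psi$ is nondecreasing and subadditive, and $\psi(1)\le\alpha$.

**Lemma 2.1 (Comparison of $d$ and $\rho$).**

- *(a) For each $K\ge1$ there is an integer $C_K$, depending only on $K$, $H$ and the doubling constant, with this property: if $\theta(\varepsilon)>HK\alpha$ and $d(x,y)\le K\alpha$, then $\rho(x,y)\le C_K$.*
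- *(b) If $Hd(x,y)\le d(a,b)$, then $\rho(x,y)\le C_H\,\rho(a,b)$.*
- *(c) Distinct $\alpha$-components are at distance at least $\theta(\alpha)/H$. In particular, there is only one component if $\theta(\alpha)=\infty$.*
- *(d) If $\rho(x,y)<\infty$, then $d(x,y)\le\psi(\rho(x,y))\le C(d(x,y)+\alpha)$.*
- *(e) If $j\ge1$, a set whose pairwise $\rho$-distances lie in $[2^j,2^{j+4}]$ has at most $M_0$ points. The number $M_0$ depends only on $H$ and the doubling constant.*

*Proof.* (a) Among the $\varepsilon$-chains whose endpoints are at least $HK\alpha$ apart, choose $z_0,\dots,z_N$ with $N$ least. It lies in the ball of radius $HK\alpha+\varepsilon$ about $z_0$. By minimality, the points $z_0,z_2,z_4,\dots$ are more than $\varepsilon$ apart. Doubling gives $N\le C_K$, and (0.1) gives $\rho(x,y)\le N$.

(b) Part (a) applies with $K=H$, so $\rho\le C_HN_{H\alpha}$. Now use (0.1) at scale $\alpha$.

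(c) Suppose $Hd(x,y)<\theta(\alpha)$. Choose $a,b$ in one $\alpha$-component with $d(a,b)\ge Hd(x,y)$. By (b), $\rho(x,y)<\infty$.

(d) The first inequality holds by definition. For the second, let $x\ne y$ and let $t\ge0$ be the largest integer with $C_Ht<\rho(x,y)$. By (b), $\rho(a,b)\le t$ forces $d(a,b)<Hd(x,y)$. Hence
$$\psi(\rho(x,y))\le C_H\psi(t+1)\le C_H(Hd(x,y)+\alpha).$$

(e) Distinct points $x,y$ of the set satisfy $\rho(x,y)\ge2$, so $d(x,y)>\alpha$. By (d),
$$\psi(2^j)/(2C)\le d(x,y)\le16\,\psi(2^j).$$
Doubling bounds the number of points. ∎

Fix an $\alpha$-component $P$. For finite $\tau\subset P$, let $\Delta(\tau)$ be the simplex of probability measures on $\tau$, with the $\ell^1$ metric. Let $\ell(\tau)$ be the $\rho$-diameter of $\tau$.

**Lemma 2.2 (Discrete barycenters).** *For every $M$ there are a constant $B_M$ and a map $b:\bigcup_{|\tau|\le M}\Delta(\tau)\to X$ such that $b(\delta_x)=x$ and*
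$$d(b\mu,b\nu)\le B_M\,\alpha\,\big(1+\ell(\tau)\|\mu-\nu\|_1\big)\qquad(\mu,\nu\in\Delta(\tau),\ |\tau|\le M).\tag{2.1}$$
*The constant $B_M$ depends only on $M$ and $\lambda_2,\dots,\lambda_{M-1}$.*

*Proof.* We use induction on $|\tau|$. For each pair $\tau=\{x,y\}$, choose a shortest $\alpha$-chain $z_0,\dots,z_\ell$ from $x$ to $y$. Put $b((1-s)\delta_x+s\delta_y)=z_{\lfloor s\ell\rfloor}$.

Let $|\tau|=q+1\ge3$, and suppose $b$ is defined on the facets of $\Delta(\tau)$. Suppose $\mu(x)=0$ and $\nu(y)=0$ with $x\ne y$. Move the mass $\mu(y)$ to a third vertex. The resulting measure lies in both facets and is within $\|\mu-\nu\|_1$ of $\mu$. Thus (2.1) holds on the whole boundary of $\Delta(\tau)$, with a larger constant.

Choose a biLipschitz homeomorphism $g:[0,1]^q\to\Delta(\tau)$ with constants depending only on $q$, and write $\ell=\ell(\tau)$. On the boundary of $\{0,\dots,\ell\}^q$, the map $u\mapsto b(g(u/\ell))$ has step bounded by a constant times $\alpha$. The filling condition extends it to a map $F$ on the grid with the same kind of bound.

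For interior $\mu$ put $b(\mu)=F(\pi(\ell g^{-1}\mu))$, where $\pi$ denotes rounding. For boundary $\mu$, the two sides of this formula differ by at most a constant times $\alpha$. So (2.1) holds on $\Delta(\tau)$. ∎

The next proof uses a Whitney-type partition of unity, as in [7, 13].

**Proposition 2.3 (Coarse retraction).** *There is a constant $\Lambda\ge H^3$ with the following property. Suppose $\theta(\varepsilon)>\Lambda\varepsilon$, and $(P,\rho)$ is isometrically imbedded in a normed space $E$. Then there is a map $R_P:E\to P$ that fixes $P$ and satisfies*
$$\rho(R_Pz,R_Pz')\le C(\|z-z'\|+1).\tag{2.2}$$

*Proof.* Write $t(z)=\operatorname{dist}(z,P)$. For $j\ge1$ choose a maximal set $S_j\subset P$ with pairwise $\rho$-distances at least $2^j$. For $x\in S_j$ define the $1$-Lipschitz function
$$u_{j,x}(z)=\Big(\min\big\{t(z)-2^j,\ 2^{j+3}-\|z-x\|\big\}\Big)_+.$$
If $u_{j,x}(z)>0$, then $2^j<t(z)\le\|z-x\|<2^{j+3}$, and in particular $\|z-x\|<8t(z)$. By Lemma 2.1(e), at most $M=3M_0$ of these functions are nonzero at $z$.

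Suppose $t(z)\ge4$. Choose $j$ with $2^{j+1}\le t(z)<2^{j+2}$. Some $x\in S_j$ has $\|z-x\|<5\cdot2^j$, and then $u_{j,x}(z)\ge2^j>t(z)/4$. So we may define
$$\mu_z=\frac{\sum_{j,x}u_{j,x}(z)\,\delta_x}{\sum_{j,x}u_{j,x}(z)},\qquad R_Pz=b(\mu_z),$$
where $b$ is given by Lemma 2.2 for $2M$ points. If $t(z)<4$, let $R_Pz$ be a point of $P$ at distance less than $4$ from $z$, equal to $z$ when $z\in P$.

Let $\|z-z'\|\le1$. There are three cases.

- If $t(z),t(z')\ge4$, then $\|\mu_z-\mu_{z'}\|_1\le16M/t(z)$. The union of the two supports has $\rho$-diameter at most $22\,t(z)$.
- If $t(z)<4\le t(z')$, then $\{R_Pz\}\cup\operatorname{supp}\mu_{z'}$ has $\rho$-diameter at most $80$.
- If $t(z),t(z')<4$, then $\rho(R_Pz,R_Pz')\le9$.

Using (2.1) in the first two cases, we always obtain $d(R_Pz,R_Pz')\le K\alpha$, for a constant $K\ge H$ independent of $\varepsilon$.

Put $\Lambda=H^2K$. By Lemma 2.1(a), $\rho(R_Pz,R_Pz')\le C_K$ whenever $\|z-z'\|\le1$. Subdividing segments gives (2.2). Since $R_P$ fixes $P$, it also gives $R_P(E)\subset P$. ∎

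## 3. FSR Property I: Doubling Spaces

*Proof of Theorem A.* The implications $4\Rightarrow1\Rightarrow2$ are immediate, and $2\Rightarrow3$ follows from Propositions 1.1 and 1.3. We prove $3\Rightarrow4$.

Fix $k$ and $\varepsilon_0>0$. We first construct a retraction up to an additive error of order $\varepsilon_0$.

**1. A hierarchy of partitions.** Given $\varepsilon_j<\infty$, define a partition $\mathcal P_{j+1}$ of $X$ and a number $\varepsilon_{j+1}$ as follows.

- If $\theta(\varepsilon_j)\le\Lambda\varepsilon_j$, call stage $j$ *short*. Let $\mathcal P_{j+1}$ consist of the $\varepsilon_j$-components, and put $\varepsilon_{j+1}=\Lambda\varepsilon_j$.
- Otherwise call stage $j$ *long*. Let $\mathcal P_{j+1}$ consist of the $H\varepsilon_j$-components, and put $\varepsilon_{j+1}=\theta(H\varepsilon_j)$.

Stop if $\varepsilon_{j+1}=\infty$; in that case $\mathcal P_{j+1}=\{X\}$. We always have $\varepsilon_{j+1}\ge\Lambda\varepsilon_j$. By Lemma 2.1(c), for $j\ge1$,
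$$\text{classes of }\mathcal P_j\text{ have diameter}\le\varepsilon_j\text{ and mutual distance}\ge\varepsilon_j/\Lambda.\tag{3.1}$$
Each partition refines the next.

Choose a representative in each class of $\mathcal P_j$. Let $\pi_j:X\to X$ send a point to the representative of its class, and let $\pi_0$ be the identity. Put
$$\mathcal A_j=\{A\in FS(X):A\text{ meets at most }k\text{ classes of }\mathcal P_{j+1}\}.$$
These families increase with $j$, contain $X(k)$, and cover $FS(X)$.

**2. A map for each stage.** We construct $r_j:\mathcal A_j\to X(k)$ such that
$$d_H(r_jA,r_jB)\le Ck\big(d_H(A,B)+\varepsilon_j\big)\qquad(A,B\in\mathcal A_j),\tag{3.2}$$
$$d_H(r_jA,A)\le C\varepsilon_j\qquad(A\in X(k)).\tag{3.3}$$
At a short stage, take $r_jA=\pi_{j+1}(A)$. This moves points by at most $\Lambda\varepsilon_j$.

At a long stage, use the notation of Section 2 with $\varepsilon=\varepsilon_j$. Let $\ell\ge1$ be the supremum of the $\rho$-diameters of the $\alpha$-components. If $\theta(\alpha)<\infty$, then $\ell<\infty$ by doubling, because every second point of a shortest $\alpha$-chain gives an $\alpha$-separated set. If $\theta(\alpha)=\infty$, there is only one component, and the arguments below that keep components apart are not needed.

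Imbed $X$ isometrically in $E=\ell^\infty(X)$ with the metric $\min(\rho,20k\ell)$. This metric equals $\rho$ on each component, and distinct components are at distance $20k\ell$. Let $s:FS(E)\to E(k)$ be a $(6k-5)$-Lipschitz retraction, given by Theorem K.

A set $A\in\mathcal A_j$ is within $\ell$ of $E(k)$. By (0.2), $s(A)$ is within $6k\ell$ of $A$. Each $z\in s(A)$ is therefore within $6k\ell$ of exactly one component $P(z)$. Define
$$r_jA=\{R_{P(z)}z:z\in s(A)\}.$$
This map fixes $X(k)$, so (3.3) holds. Also $r_jA$ meets the same components as $A$.

To prove (3.2), let $h=d_H(A,B)$. If $h\ge\varepsilon_{j+1}/\Lambda$, then
$$d_H(r_jA,r_jB)\le h+2\varepsilon_{j+1}\le(1+2\Lambda)h.$$
Otherwise each point of $A$ is within $h$ of a point of $B$ in the same component, and conversely. So the Hausdorff distance $N$ between $A$ and $B$ in $E$ is an integer at most $\ell$. By Lemma 2.1(d),
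$$\psi(N)\le C(h+\alpha).$$
Each $z\in s(A)$ is within $6kN$ of some $z'\in s(B)$, and $P(z)=P(z')$ because $18k\ell<20k\ell$. By (2.2), their images are at $\rho$-distance at most $Ck(N+1)$. By subadditivity of $\psi$, their $d$-distance is at most
$$Ck(\psi(N)+\alpha)\le C'k(h+\varepsilon_j).$$
The same holds with $A$ and $B$ interchanged, which proves (3.2).

**3. Combining the stages.** Let $j(A)$ be the least $j$ with $A\in\mathcal A_j$. Define
$$r(A)=r_{j(A)}\big(\pi_{j(A)}(A)\big),\qquad e(A)=\operatorname{dist}_H(A,X(k)).$$
If $j=j(A)\ge1$, then $A$ meets more than $k$ classes of $\mathcal P_j$, so $e(A)\ge\varepsilon_j/(2\Lambda)$ by (3.1). Comparing $A$ with points of $X(k)$ through (3.2) and (3.3), we get
$$d_H(r(A),A)\le Ck\big(e(A)+\varepsilon_0\big).\tag{3.4}$$

We claim that
$$d_H(r(A),r(B))\le Ck\big(d_H(A,B)+\varepsilon_0\big).\tag{3.5}$$
Write $h=d_H(A,B)$ and assume $j=j(A)\ge j(B)$. If $j=0$, the claim is (3.2). For $j\ge1$ there are three cases.

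- Suppose $h<\varepsilon_j/\Lambda$. Then $A$ and $B$ meet the same classes of $\mathcal P_j$. Hence $j(B)=j$ and $r(A)=r(B)$.
- Suppose $h\ge\varepsilon_j/\Lambda$ and $j(B)=j$. Apply (3.2) to $\pi_j(A)$ and $\pi_j(B)$, and use $\varepsilon_j\le\Lambda h$.
- Suppose $h\ge\varepsilon_j/\Lambda$ and $j(B)<j$. Then $B$ meets at most $k$ classes of $\mathcal P_j$, so $e(B)\le\varepsilon_j\le\Lambda h$ and $e(A)\le(\Lambda+1)h$. Apply (3.4) to both sets.

**4. Passing to the limit.** Carry out the construction with $\varepsilon_0=1/i$ for $i=1,2,\dots$. By (3.4), the images of a fixed $A$ stay in a compact subset of $X(k)$. Take the pointwise limit along a free ultrafilter. It is $Ck$-Lipschitz by (3.5), and it fixes $X(k)$ by (3.4). ∎

## 4. FSR Property II: Connected Spaces and Inherited Properties

### 4.1. Connected spaces

We obtain the metric $\rho$ of Theorem B by normalizing step counts. Related constructions appear for homogeneous curves in [6] and for snowflakes in [14].

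*Proof of Theorem B.* Suppose $(X,\rho)$ is an ALR. It has the FSR property by Theorem K. The Hausdorff distance of $\varphi\circ\rho$ is $\varphi\circ\rho_H$, and $\varphi(Lt)\le L\varphi(t)$ for $L\ge1$. So the same retractions are Lipschitz for $\varphi\circ\rho$, and hence for $d$.

Conversely, suppose $X$ has the FSR property. Fix $x_0\ne y_0$ and put $d_0=d(x_0,y_0)$. Since $X$ is connected, it is a single $\varepsilon$-component for every $\varepsilon$. Thus Section 2 applies for all small $\varepsilon$. Denote its objects by $\rho_\varepsilon$ and $\psi_\varepsilon$, and put
$$n_\varepsilon=\rho_\varepsilon(x_0,y_0),\qquad\bar\rho_\varepsilon=\rho_\varepsilon/n_\varepsilon.$$
Note that $n_\varepsilon\to\infty$. All limits below are taken along a free ultrafilter, with $\varepsilon=1/i\to0$.

**1. The limit metric.** Fix an integer $m\ge1$. Cut a shortest chain from $x_0$ to $y_0$ where it first reaches distances $d_0/m,2d_0/m,\dots,d_0$ from $x_0$. For small $\varepsilon$, each of the $m$ pieces has endpoints at least $d_0/(2m)$ apart. One piece has at most $n_\varepsilon/m$ steps. By Lemma 2.1(b), for small $\varepsilon$,
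$$d(x,y)\le\frac{d_0}{2mH}\quad\Longrightarrow\quad\bar\rho_\varepsilon(x,y)\le\frac{C_H}{m}.\tag{4.1}$$
By connectedness, $\rho=\lim\bar\rho_\varepsilon$ is finite. By (4.1), it is continuous with respect to $d$.

If $x\ne y$, join $x_0$ to $y_0$ by a $(d(x,y)/H)$-chain, say with $m'$ steps. Lemma 2.1(b) gives $n_\varepsilon\le m'C_H\,\rho_\varepsilon(x,y)$. So $\rho$ is a metric.

**2. The transform.** For $t>0$ put $\varphi_0(t)=\lim\psi_\varepsilon(\lceil tn_\varepsilon\rceil)$. This function is nondecreasing and subadditive, and it is finite by Lemma 2.1(d). For $x\ne y$ and $t=\rho(x,y)$, the ratio $\lceil tn_\varepsilon\rceil/\rho_\varepsilon(x,y)$ tends to $1$. Lemma 2.1(d) therefore gives
$$\tfrac12d(x,y)\le\varphi_0(\rho(x,y))\le2C\,d(x,y).$$
Put $\varphi(0)=0$ and $\varphi(t)=\inf_{s>0}(1+t/s)\varphi_0(s)$ for $t>0$. Then $\varphi$ is concave and nondecreasing, and $\varphi_0\le\varphi\le2\varphi_0$. Closed $\rho$-balls are closed and bounded for $d$, so they are compact.

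**3. The extension property.** Let $Z$ be a finite metric space, and let $f$ be a $1$-Lipschitz map from a nonempty subset of $Z$ into $(X,\rho)$. Along the ultrafilter, $f$ is $2n_\varepsilon$-Lipschitz into $(X,\rho_\varepsilon)$.

Imbed the latter space in $\ell^\infty(X)$, extend $f$ coordinatewise, and apply Proposition 2.3. This gives extensions $F_\varepsilon:Z\to X$ with
$$\bar\rho_\varepsilon(F_\varepsilon z,F_\varepsilon z')\le C\big(2d_Z(z,z')+1/n_\varepsilon\big).$$
By Lemma 2.1(d) and subadditivity of $\psi_\varepsilon$, the points $F_\varepsilon z$ remain $d$-bounded. So they converge to a point $Fz$. By (4.1), $F$ is a $2C$-Lipschitz extension of $f$ into $(X,\rho)$.

Since closed balls are compact, Tychonoff's theorem gives the same conclusion for every metric space $Z$. Taking $Z\supset X$ and $f=\mathrm{id}$ shows that $(X,\rho)$ is an ALR. ∎

*Proof of Corollary C.* Every ALR has the FSR property by Theorem K. Assume that $X$ has the FSR property.

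(a) Take $\rho$ and $\varphi$ from Theorem B. The ratio $\varphi(t)/t$ is nonincreasing. If it tended to infinity as $t\to0$, fine partitions would give every nonconstant path infinite $d$-length. So the ratio is bounded. Since $\rho$ is bounded as well, $d$ and $\rho$ are biLipschitz equivalent.

(b) Let $m:X(3)\to X$ be a Lipschitz retraction. For $q\ge2$, a Lipschitz map $f:\partial[0,1]^q\to X$ has the extension $u\mapsto m(f(c(u)))$, with $c$ as in Lemma 1.2. Its Lipschitz constant is at most $\operatorname{Lip}(m)\operatorname{Lip}(c)\operatorname{Lip}(f)$. Quasiconvexity handles $q=1$. Theorem LS now applies. ∎

### 4.2. Inherited properties

A recurring question in [1] is which properties pass from $X$ to $X(n)$. The behavior of the FSR property under products is asked about in [1, §5.1].

**Corollary 4.1 (Products and finite subset spaces).** *Let $X,X_1,X_2$ be complete doubling spaces with the FSR property.*

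- *(a) $X_1\times X_2$ has the FSR property if and only if, for some $H$, (0.1) also holds when $x,y$ lie in one factor and $a,b$ lie in the other. In particular, $X\times X$ has the FSR property.*
- *(b) $X(n)$ has the FSR property for every $n$.*

*Proof.* (a) Fillings can be made coordinatewise. In a product, $N_\varepsilon$ is the maximum of the step counts in the factors. Apply Theorem A.

(b) The space $X(n)$ is complete and doubling [1, §§1.4, 5.2]. Let $r:FS(X)\to X(n)$ be a Lipschitz retraction. The map $\{A_1,A_2,A_3\}\mapsto r(A_1\cup A_2\cup A_3)$ is a Lipschitz retraction of $(X(n))(3)$ onto $X(n)$. So the filling condition holds by Proposition 1.3.

Consider an $\varepsilon$-chain with $N$ steps from $A$ to $B$ in $X(n)$. Following a point that realizes $d_H(A,B)$, we get an $\varepsilon$-chain with $N$ steps in $X$ whose endpoints are at least $d_H(A,B)$ apart.

Suppose $Hd_H(A',B')\le d_H(A,B)$. By (0.1), we can join each point of $A'$ to a nearest point of $B'$ by an $H\varepsilon$-chain with $N$ steps, and likewise with $A'$ and $B'$ interchanged. Run all these chains simultaneously from $A'$ to $B'$ and apply $r$. This proves the chain condition for $X(n)$. ∎

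**Example 4.2 (Closed subsets of the line).** A closed set $X\subset\mathbb R$ always has the Lipschitz retractions $A\mapsto\{\min A,\max A\}$ and $A\mapsto\min A$. So only the chain condition matters. It is equivalent to the existence of $H$ such that, for every $\varepsilon$, no bounded component of $\mathbb R\setminus X$ has length in $(H\varepsilon,\theta(\varepsilon)/H)$.

Necessity follows by applying (0.1) to the endpoints of such a gap. For sufficiency, suppose $0<2H|x-y|\le|a-b|$ and $N=N_\varepsilon(a,b)<\infty$. All gaps between $x$ and $y$ then have length at most $H\varepsilon$. Hence
$$N_{2H\varepsilon}(x,y)\le\lceil|x-y|/(H\varepsilon)\rceil\le N.$$

The set $\{0\}\cup\{1/j:j\ge1\}$ fails this test, since $\theta(\varepsilon)$ is of order $\sqrt\varepsilon$. Thus retractions for $n\le3$ do not imply the FSR property.

## 5. Non-existence Results and Questions

**Definition 5.1 (Lipschitz mean).** A *Lipschitz $q$-mean* on $X$ is a symmetric Lipschitz map $m:X^q\to X$ with $m(x,\dots,x)=x$.

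**Lemma 5.2 (Retractions from means).** *Suppose $X$ has a Lipschitz $n!$-mean $m$. Suppose also that there is a Lipschitz map $\sigma:X\times X\times[0,\infty)\to X$ with*
$$\sigma(x,y,0)=x,\qquad\sigma(x,y,t)=y\quad\text{for }t\ge d(x,y).$$
*Then there is a Lipschitz retraction $X(n)\to X(n-1)$.*

*Proof.* Let $\sigma$ be $L$-Lipschitz with $L\ge1$. For $x\in X^n$ put $\delta(x)=\min_{i\ne j}d(x_i,x_j)$. Define $f_0^x=\mathrm{id}$ and
$$f_j^x(z)=\sigma\big(f_{j-1}^x(z),\,f_{j-1}^x(x_j),\,L^{j-1}\delta(x)\big)\qquad(1\le j\le n).$$
The map $f_j^x$ is $L^j$-Lipschitz. Hence $d(x_i,x_j)=\delta(x)$ implies $f_j^x(x_i)=f_j^x(x_j)$, and later steps preserve this equality. The map $(x,z)\mapsto f_n^x(z)$ is Lipschitz, and it moves $z$ by at most a constant times $\delta(x)$.

If $|A|=n$, let $g_A(z)$ be the mean of the points $f_n^x(z)$ as $x$ runs over the $n!$ enumerations of $A$. Put $r(A)=g_A(A)$. Since $g_A$ identifies a closest pair in $A$, we have $|r(A)|<n$. If $|A|<n$, put $r(A)=A$ and $\delta(A)=0$.

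In all cases $d_H(r(A),A)\le C\delta(A)$. This gives the Lipschitz estimate when $\delta(A),\delta(B)\le2d_H(A,B)$. Otherwise both sets have $n$ points, and some bijection between them moves each point by at most $d_H(A,B)$ [1, Lemma 1.3.2]. This bijection matches their enumerations, so the estimate again follows. ∎

The example below uses a variant of the Hartman–Mycielski contraction of a function space [5]. The obstruction comes from a standard source of inconsistent constraints: random edge labels on a graph of large girth.

*Proof of Theorem D.*

**1. The space.** Let $V$ be the complex Banach space $c_0$, and let $G$ be the group of $p$th roots of unity. Put $\kappa=\min_{g\in G\setminus\{1\}}|g-1|$. Let $Y$ be the set $V$ with the metric
$$d_Y(v,w)=\min_{g\in G}\big(\|v-gw\|+\mathbf 1_{g\ne1}\big).$$
If $d_Y(v,w)<1$, then $d_Y(v,w)=\|v-w\|$. So $Y$ is complete and separable. Let $X=L^1([0,1];Y)$, with $d(f,f')=\int d_Y(f,f')$. This space is complete, and it contains $Y$ as the constant functions.

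For $f,g\in X$ put $W(u)=\int_0^ud_Y(f,g)$. Given $t\ge0$, choose $u$ with $W(u)=\min(t,W(1))$. Let $\sigma(f,g,t)$ equal $g$ on $[0,u]$ and $f$ on $(u,1]$. As an element of $X$, it does not depend on the choice of $u$. The path $t\mapsto\sigma(f,g,t)$, $0\le t\le d(f,g)$, is a geodesic.

Take another triple $(f',g',t')$, with corresponding $W'$ and $u'\ge u$. Put $e=d(f,f')+d(g,g')$. Since $|W-W'|\le e$,
$$d\big(\sigma(f,g,t),\sigma(f',g',t')\big)\le e+W(u')-W(u)\le3e+|t-t'|.$$
Thus $\sigma$ satisfies the hypothesis of Lemma 5.2.

**2. Retractions for $n<p$.** Let $q=n!$, so that $p\nmid q$. For $u\in V^q$ put $\|u\|=\max_i\|u_i\|$ and
$$\Psi(u)=\Big(1-\frac{\operatorname{diam}\{u_1,\dots,u_q\}}{\kappa\|u\|}\Big)_+\frac{u_1+\dots+u_q}{q},\qquad\Psi(0)=0.$$
This map is positively homogeneous and Lipschitz for the norm. Let $S=\{g\in G^q:g_1\cdots g_q=1\}$, and define the symmetric map
$$m(u)=\sum_{g\in S}\Psi(g_1u_1,\dots,g_qu_q).$$
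The only constant tuple in $S$ is the identity. Therefore $m(v,\dots,v)=v$.

Every $h\in G^q$ is a scalar $h_0\in G$ times an element of $S$. Then $m(h_1u_1,\dots,h_qu_q)=h_0m(u)$, and $h_0=1$ if all $h_i=1$. Choosing $h_i$ to realize $d_Y(u_i,w_i)$, we see that $m$ is Lipschitz for $d_Y$.

Applied pointwise, $m$ is a Lipschitz $q$-mean on $X$. Lemma 5.2 gives a Lipschitz retraction $X(n)\to X(n-1)$.

**3. A labelled graph.** Suppose there is also a Lipschitz retraction $X(p)\to X(p-1)$. By composition there is an $L$-Lipschitz retraction $r:X(p)\to X$. Put $F(v)=r(Gv)$ for $v\in V$. Then
$$F(gv)=F(v),\qquad d(F(v),F(w))\le L\|v-w\|,\qquad d(F(v),v)\le L.\tag{5.1}$$
Choose $R$ large and $\eta>0$ small, so that
$$\frac{8L}{\kappa R}+L\eta<\frac14,\qquad1+\eta<\frac{\kappa R}2.$$

Take a finite regular graph of degree greater than $16\log p$ and girth greater than $2R/\eta+3$. Such graphs exist by the Erdős–Sachs theorem. Label its edges independently and uniformly by elements $\xi(x,x')\in G$, with $\xi(x',x)=\xi(x,x')^{-1}$.

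Say that an assignment $x\mapsto g_x\in G$ *satisfies* the edge $xx'$ if $g_{x'}=g_x\xi(x,x')$. Let the graph have $v_0$ vertices and $e_0$ edges. By Hoeffding's inequality, a fixed assignment satisfies at least $3e_0/4$ edges with probability at most $\exp(-e_0/8)$. Since $p^{v_0}\exp(-e_0/8)<1$, we can fix labels for which every assignment satisfies fewer than $3e_0/4$ edges.

Index finitely many coordinates of $V$ by the vertices. For each vertex $x$ define $v_x\in V$ by
$$v_x(u)=\big(R-\eta\operatorname{dist}(x,u)\big)_+\,\xi(x\to u),$$
where $\xi(x\to u)$ is the product of the labels along a shortest path from $x$ to $u$. The product of labels along a closed walk shorter than the girth is $1$. Hence
$$\|v_x\|=R,\qquad\|v_x-\xi(x,x')v_{x'}\|\le\eta\quad\text{for each edge }xx'.$$

**4. The contradiction.** For $\omega\in[0,1]$, choose $g_x(\omega)\in G$ measurably so as to minimize $\|F(v_x)(\omega)-g_xv_x\|$. Fix an edge $xx'$. By (5.1) and Markov's inequality, the following hold outside a set of measure at most $8L/(\kappa R)+L\eta$:
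$$\|F(v_x)(\omega)-g_xv_x\|\le\frac{\kappa R}4,\qquad\|F(v_{x'})(\omega)-g_{x'}v_{x'}\|\le\frac{\kappa R}4,$$
$$\|F(v_x)(\omega)-F(v_{x'})(\omega)\|<1.$$
For such $\omega$,
$$\big\|\big(g_x\xi(x,x')-g_{x'}\big)v_{x'}\big\|<\frac{\kappa R}2+1+\eta<\kappa R.$$
This forces $g_{x'}=g_x\xi(x,x')$.

So each edge is satisfied on a set of $\omega$ of measure greater than $3/4$. For some $\omega$, more than $3e_0/4$ edges are satisfied, which contradicts the choice of labels. ∎

For $p\ge5$, this space satisfies statements 2 and 3 of Theorem A but lacks the FSR property.

**Question 5.3.** Are statements 1 and 2 of Theorem A equivalent for every complete space of finite Nagata dimension? Corollary C(b) and its proof give a positive answer for quasiconvex spaces.

**Question 5.4.** Does every quasiconvex space with the FSR property admit a map $\sigma$ as in Lemma 5.2? If so, the existence of $\sigma$ and of Lipschitz means of all orders would characterize the FSR property among quasiconvex spaces.
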